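# Multiple-front and extrapolated multicanonical algorithms for determining the weight factor in an optimal number of iterations

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how many replicas $M$ and iterations $R$ are needed to obtain the multicanonical weight factor from equilibrium histograms. For a system of size $N$ with concave entropy, the established methods use $MR\sim N^{1/2}$. We give two algorithms that break this law. The first advances many fronts in energy within one run. With runs of polynomial length it needs only $MR^2\sim(N/\ln N)^{1/2}$. We extend it to nonconcave entropies, as at first-order transitions, and prove that its iteration count is optimal up to a constant factor for every number of replicas and every degree of nonconcavity. Its ensembles contain barriers, and we prove that this is unavoidable. The second algorithm applies to analytic entropies. It uses one replica, ordinary flat multicanonical runs and $O(\ln\ln N)$ iterations, which is optimal among barrier-free procedures with one replica and runs of polynomial length.

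## 1. Introduction

A canonical simulation of a system with a rough energy landscape explores a narrow range of energies, and at low temperature it can stay in one valley for a very long time. Generalized ensembles widen this range. Their weights, however, depend on the density of states, which must be learned from preliminary runs.

The *multicanonical algorithm* [1] weights each energy by the inverse density of states. The weight is usually found by a recursion that extends the known energy range a little at a time [2]. Berg estimated that such a recursion needs at best of order $N^{1/2}$ attempts, where $N$ is the system size [3]. Piecewise quadratic fits of the entropy have also been used to build the weight [4].

The *replica-exchange method* [5] needs no unknown weights, but it needs of order $N^{1/2}$ temperatures. Sugita and Okamoto [6] combined the two methods. Their algorithm REMUCA obtains the multicanonical weight from one replica-exchange run by multiple-histogram reweighting [7]. Their MUCAREM then samples with a few multicanonical replicas. They noted that one run may not suffice at a first-order transition.

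Later work iterates MUCAREM [8] or initializes it by Wang–Landau sampling [9]. The rigorous theory of estimation from canonical samples also meets the square root: adaptive cooling schedules have about $N^{1/2}$ temperatures, up to logarithms [10]. That theory now gives sharp sample counts [11,12], but it allows only Boltzmann weights. In the fixed-weight schemes, one run contributes one interval of energies, so replicas and iterations trade against each other as $MR\sim N^{1/2}$.

In this Letter we find the optimal trade-off when arbitrary weights are allowed. The *multiple-front multicanonical algorithm* reduces the number of iterations to the square root of the usual number. For one replica and a concave entropy this gives $N^{1/4}$ in place of $N^{1/2}$. The *extrapolated multicanonical algorithm* needs $O(\ln\ln N)$ iterations when the entropy is analytic. We prove matching lower bounds for both. As in Refs. [10–12], we assume access to equilibrium samples. The results count ensembles and iterations, not Monte Carlo steps.

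## 2. Methods

### 2.1 Multiple-front multicanonical algorithm

Let $E=0,\dots,N$ label the energy bins. Let $n(E)>0$ be the density of states and $S(E)=\ln n(E)$ the entropy. A *run* chooses a log-weight $w(E)\in[-\infty,\infty)$, finite somewhere. It returns the histogram $H(E)$ of $L$ independent samples from

$$P(E)\propto e^{S(E)+w(E)}. \tag{1}$$

An *iteration* consists of at most $M$ runs, one per replica. Their weights may depend on earlier iterations and on random numbers. An equilibrated replica-exchange or MUCAREM simulation is one iteration, since its stationary distribution is a product of distributions (1).

Write $\operatorname{osc}f=\max f-\min f$. An estimate $\hat S$ is *correct* if $\operatorname{osc}(\hat S-S)\le1$. The weight $e^{-\hat S}$ then gives a distribution that is flat within a factor $e$. A procedure *solves* a class of entropies if it is correct with probability at least $2/3$ for each member.

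Throughout, $N$ exceeds a sufficiently large constant, $L\ge N^4$, and $\ell=\ln L$. Let $C$ be the least concave majorant of $S$. The class $\mathcal C(\Delta)$ consists of the entropies with

$$|S(E+1)-S(E)|\le1,\qquad C(E)-S(E)\le\Delta . \tag{2}$$

The first condition bounds the microcanonical inverse temperature in units of the bin width. It also holds for $C$. The case $\Delta=0$ is the concave one, and a first-order transition gives a large $\Delta$. We put

$$\nu=N/\ell,\qquad \delta=1+\Delta/\ell,\qquad h=\Delta+\ell=\delta\ell .$$

We first record what a histogram shows. Put $\eta=1/(8N)$, $\lambda=\ell/10$ and $m=L^{5/8}$. Call a bin *resolved* in a run if $H(E)\ge m$.

**Lemma 1.** Except with probability $2(N+1)e^{-\sqrt N/192}$, a run has the following properties.

- (a) Every bin with $P(E)\ge e^{-\lambda}\max P$ is resolved.
- (b) Every resolved bin has $|\ln[H(E)/(LP(E))]|\le2\eta$.
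- (c) The most visited bin has $P(E)\ge e^{-1}\max P$.

*Proof.* Put $\mu=LP(E)$. Bernstein's inequality gives $|H(E)-\mu|\le\eta\max(\mu,m)$ except with probability $2e^{-\eta^2m/3}\le2e^{-\sqrt N/192}$. Assume this bound for all bins.

In (a), $\mu\ge L^{9/10}/(N+1)\ge2m$, so the bin is resolved. A resolved bin has $\mu\ge(1-\eta)m$, hence $|H(E)/\mu-1|\le\eta/(1-\eta)$, which gives (b). The most probable and the most visited bins are both resolved, so (b) gives (c). ∎

Our algorithms make a number of runs polynomial in $N$, so we may assume (a)–(c) in all of them.

Fix a bin $a$, the *anchor*, and write $s(E)=S(E)-S(a)$. If $a$ and $E$ are resolved in the same run, then

$$\hat s(E)=\ln[H(E)/H(a)]-w(E)+w(a)$$

has error at most $4\eta=1/(2N)$. We then say that $E$ is *measured*. Comparing two bins by restricting the distribution to them is familiar from conditional sampling [13]. The next lemma compares many bins with the anchor at once.

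**Lemma 2.** Let $U$ be a set of bins not containing $a$, with known upper bounds $u(E)\ge s(E)$. Call $u-s$ the *gap*, and let $\Gamma\ge0$.

- (i) In $\lfloor\Gamma/\lambda\rfloor+1$ runs we can measure every bin of $U$ whose gap is at most $\Gamma$.
- (ii) Suppose all gaps are at most $\Gamma$, and let $T$ be a positive integer. In $|U|+T$ runs we can find new upper bounds with gaps at most $\Gamma/T+2$.

*Proof.* A run with *offset* $\tau$ uses $w(a)=0$, $w=\tau-u$ on the bins still in $U$, and $w=-\infty$ elsewhere. Then

$$\ln[P(E)/P(a)]=\tau-[u(E)-s(E)].$$

(i) Use the offsets $0,\lambda,2\lambda,\dots$, and remove measured bins from $U$ after each run. Inductively, all remaining gaps are at least $\tau$ before the run with offset $\tau$. The anchor is then a most probable bin. By (a), every remaining bin with gap at most $\tau+\lambda$ is measured, which continues the induction.

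(ii) Put $\theta=\Gamma/T$ and start with $\tau=\theta$. We maintain that all remaining gaps are at least $\tau-\theta-1$.

If the most visited bin lies in $U$, its gap is at most $\tau+1$ by (c). Lower its bound by $\tau-\theta-1$ and remove it. If the most visited bin is the anchor, all remaining gaps are at least $\tau-1$. Raise $\tau$ by $\theta$.

After $T$ raises, the remaining gaps lie in $[\Gamma-1,\Gamma]$, and we lower those bounds by $\Gamma-1$. ∎

**Proposition 1.** The class $\mathcal C(\Delta)$ can be solved, with probability $1-o(1)$, in $O(\min(\rho_1,\rho_2))$ iterations, where

$$\rho_1=1+(\nu/M)^{1/2},\qquad \rho_2=\delta+(\nu\delta)^{1/4}M^{-1/2}. \tag{3}$$

*Proof.* We may assume $M\le N$, since $\rho_1\le2$ already at $M=N$. We may also assume $\Delta\le N$, since otherwise $\rho_1\le\rho_2$.

We cut $[0,N]$ at certain bins, called *knots*, into $J$ *blocks*. Each replica receives a *window* of at most $\lceil J/M\rceil$ consecutive blocks and uses its left end as the anchor. Adjacent windows share an endpoint. Once every bin is measured within its window, chaining the at most $N$ windows gives $S(E)-S(0)$ with error at most $1/2$. This estimate is correct. It therefore suffices to count the runs of one replica.

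*The bound $\rho_1$.* Put $K=\lceil(M\nu)^{1/2}\rceil\le N$. The knots are $N$ and the multiples of $\lceil N/K\rceil$. A block has length $O(\rho_1\ell)$, and a window has $O(\rho_1)$ blocks.

The bound $u(E)=E-a$ has gap $O(\rho_1^2\ell)$. Apply Lemma 2(ii) to the knots with $T=\lceil\rho_1\rceil$. This reduces their gaps to $O(\rho_1\ell)$. By (2) we then have bounds with gap $O(\rho_1\ell)$ at every bin, and Lemma 2(i) measures them all. The total is $O(\rho_1)$ runs.

*The bound $\rho_2$.* Put $K=\lceil M^{1/2}(\nu\delta)^{1/4}\rceil\le N$. Then

$$K/M\le\rho_2,\qquad(\nu\delta)^{1/2}/K\le\rho_2 . \tag{4}$$

There are three steps.

*Step 1: a coarse temperature ladder.* Put $\beta_k=1-2k/K$ for $0\le k\le K$. For $0<k<K$ make the canonical run $w=-\beta_kE$, and let $x_k$ be its most visited bin. This takes at most $\lceil K/M\rceil$ iterations. Put $x_0=0$ and $x_K=N$.

The functions $S-\beta_kE$ and $C-\beta_kE$ have the same maximum. By (c), or by (2) for $k=0,K$, the point $x_k$ therefore maximizes $C-\beta_kE$ to within $1$.

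The knots are the $x_k$ and the multiples of $\lceil N/K\rceil$. There are at most $2K$ blocks, each of length at most $2N/K$. For a block $[y,y']$, let $k$ be the last index with $x_k\le y$. Then $x_{k+1}\ge y'$, and for $y\le E\le E'\le y'$,

$$\beta_{k+1}(E'-E)-1\le C(E')-C(E)\le\beta_k(E'-E)+1 . \tag{5}$$

Indeed, $E$ lies between $x_k$ and $E'$. The concave function $C-\beta_kE$ at $E$ is thus at least the smaller of its values at $x_k$ and $E'$. Both are at least its value at $E'$ minus $1$. This proves the right inequality. The left one follows in the same way from $x_{k+1}$.

*Step 2: measuring the knots.* By (2), (4) and (5), $S(y')-S(y)$ differs from $\beta_k(y'-y)$ by at most

$$4N/K^2+h\le5\rho_2^2h.$$

Summing over the $O(\rho_2)$ blocks of a window gives upper bounds at its knots with gaps $O(\rho_2^3h)$. Three applications of Lemma 2(ii) with $T=\lceil\rho_2\rceil$ reduce the gaps to $O(h)$. Lemma 2(i) then measures the knots in $O(\delta)$ runs. The total is $O(\rho_2)$ runs.

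*Step 3: advancing all fronts together.* Each block carries a front $y$ and a slope $t$, initially its left knot and $\beta_k$. We maintain two properties. All bins of the block up to $y$ are measured, and

$$C(E')-C(E)\le t(E'-E)+1\quad\text{for }y\le E\le E'\text{ in the block}. \tag{6}$$

Put $q=\lceil(Nh)^{1/2}\rceil$. The *candidates* of a block are its bins in $(y,y+q]$. By (2) and (6),

$$u(E)=\hat s(y)+t(E-y)+h$$

is an upper bound on $s(E)$ there. One *advance* applies Lemma 2(i), with $\Gamma=3h$, to the candidates of all blocks of the window together. It costs $O(\delta)$ runs. Each block is then updated in one of two ways.

If all its candidates were measured, move $y$ to the last of them. This happens at most $\lceil2N/(Kq)\rceil$ times before the block is finished.

Otherwise let $E^*$ be the first unmeasured candidate. Its gap exceeds $3h$, so

$$C(E^*)-C(y)<t(E^*-y)-2h+1+\Delta\le t(E^*-y)-h . \tag{7}$$

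The chord of $C$ from $y$ to $E^*$ thus has slope below $t-h/q$. By concavity, so does every increment of $C$ from $E^*-1$ onward. Replace $(y,t)$ by $(E^*-1,\,t-h/q)$, which preserves both properties. If $t\le\beta_{k+1}$, then (7) contradicts (5). This second update therefore happens at most $\lceil2q/(Kh)\rceil$ times.

All blocks are finished after $O(1+(N/h)^{1/2}/K)$ advances. By (4), these cost $O(\delta+(\nu\delta)^{1/2}/K)=O(\rho_2)$ runs. ∎

The square-root gain is visible in the concave case. A replica spends $R$ runs creating about $R$ fronts. It then spends $R$ runs moving all of them, and so covers $R^2$ steps of the ordinary recursion.

### 2.2 Extrapolated multicanonical algorithm

The runs above put weight on separated energies. We now give an algorithm in which every run is an ordinary multicanonical run on an interval.

Fix $B>0$ and $0<\gamma\le1$. The class $\mathcal A$ consists of the entropies

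$$S(E)=NF(E/N)+\varepsilon(E),\qquad|\varepsilon(E)|\le1/N . \tag{8}$$

Here $F$ is real on $[0,1]$, and is analytic with $|F|\le B$ at all complex points within distance $\gamma$ of $[0,1]$. It may depend on $N$. For example, the binomial density of states has this form on any range that stays a fixed fraction away from its two ends. Constants in statements about $\mathcal A$ may depend on $B$ and $\gamma$.

Choosing the polynomial degree to balance truncation against noise is the standard principle of stable extrapolation [14]. Here we iterate it, so that each extrapolation supplies the weight for a wider run.

**Proposition 2.** The class $\mathcal A$ can be solved, with probability $1-o(1)$, by one replica in $O(\ln\ln N)$ iterations. In every run, $P$ is supported on an interval and is flat there within a constant factor.

*Proof.* The anchor is $0$. The first run uses $w=0$ on $\{0,1,2,3\}$ and $w=-\infty$ elsewhere. The increments of $S$ are bounded, so it measures these bins.

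Suppose $[0,X]$ is measured, with $3\le X<N$. Put $x_*=\lfloor\gamma e^{-20}N\rfloor$ and

$$x=\min(X,x_*),\qquad\alpha=\ln(\gamma N/x)\ge20,\qquad x'=xe^{\alpha/4},$$

$$\Lambda=\ln(8BN),\qquad k=\lfloor4\Lambda/(3\alpha)\rfloor .$$

Then $1\le k\le x$. For the upper bound, $k\le2$ when $x\le\sqrt N$, and $k\le\Lambda$ always.

Let $Q$ be the polynomial of degree at most $k$ that interpolates the measured values at $X-x+i\lfloor x/k\rfloor$, $i=0,\dots,k$. Put $X'=\min(N,\lfloor X-x+x'\rfloor)$. Every $E\in(X,X']$ is within $x'$ of all these nodes.

By the Lagrange remainder formula and Cauchy's estimate, interpolating $NF(E/N)$ exactly would give an error at most

$$BN\left(\frac{x'}{\gamma N}\right)^{k+1}=BNe^{-3\alpha(k+1)/4}\le\frac18 .$$

The node spacing is at least $x/(2k)$. The absolute values of the Lagrange basis polynomials at $E$ therefore sum to at most

$$\frac{(2x')^k}{k!\,\lfloor x/k\rfloor^k}\le\left(\frac{4ex'}{x}\right)^k=e^{k(\alpha/4+\ln4e)}\le e^{\Lambda/2},$$

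where the last step uses $\alpha\ge20$. The data differ from $NF(E/N)-S(0)$ by at most $2/N$. Hence on $(X,X']$,

$$|Q-s|\le\frac18+\frac{2(8BN)^{1/2}+1}{N}\le\frac14 .$$

The next run uses $w=-\hat s$ on $[0,X]$, $w=-Q$ on $(X,X']$, and $w=-\infty$ beyond. It is flat within a factor $e^{1/2}$. It therefore measures all of $[0,X']$ directly against the anchor, and errors do not accumulate.

While $X\le x_*$, each iteration replaces $\ln(\gamma N/X)=\alpha$ by at most $3\alpha/4+\ln2\le4\alpha/5$. This stage lasts $O(\ln\ln N)$ iterations. Afterwards each iteration adds at least $x_*$ bins or reaches $N$, so $O(1)$ more suffice. ∎

## 3. Results and discussion

We now show that neither algorithm can be improved by more than a constant factor. Below, $c$ denotes positive constants, and $\asymp$ means equality up to constant factors.

**Theorem 1.** For all $L\ge N^4$, $M\ge1$ and $\Delta\ge0$, the least number of iterations that solves $\mathcal C(\Delta)$ satisfies

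$$R\;\asymp\;1+\min\left\{\left(\frac{\nu}{M}\right)^{1/2},\ \ \delta+\frac{(\nu\delta)^{1/4}}{M^{1/2}}\right\}, \tag{9}$$

with absolute constants.

Proposition 1 gives the upper bound. For the lower bound we add bumps of hidden size to a fixed entropy $S_0$. The bumps must be nested, because precise measurements near the edge of a bump could otherwise reveal its height.

Put $g=\lceil7\ell\rceil$. A *$(K,d)$-family* consists of the entropies

$$S_b=S_0+\sum_{j=1}^K\varphi_{j,b_j},\qquad b\in\{0,\dots,d\}^K,$$

where the following conditions hold.

- We have $0=\varphi_{j,0}\le\varphi_{j,1}\le\dots\le\varphi_{j,d}$.
- Bumps with different $j$ are never positive at the same bin, and all bumps vanish at $E=0$.
- We have $\varphi_{j,i+1}\ge\varphi_{j,i}+g$ wherever $\varphi_{j,i}>0$, and also at a central bin $z_j$.

Distinct members differ by an oscillation of at least $g>2$. An estimate is therefore correct for at most one of them.

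**Lemma 3.** No procedure with $M$ replicas and $R\ge1$ iterations solves a $(100MR,100R)$-family.

*Proof.* Draw $b$ uniformly. We replace the histograms by more informative records. Call $j$ *hidden* if $b_j$ was not disclosed before the current iteration. For a run with log-weight $w$, define

$$f_j(i)=\max\{S_0(E)+\varphi_{j,i}(E)+w(E):\varphi_{j,i}(E)>0\},\qquad G=\max_{j\text{ hidden}}f_j(b_j),$$

where an empty maximum is $-\infty$. If $G>-\infty$, the record of the run discloses $(j,b_j)$ for every hidden $j$ with $f_j(b_j)\ge G-2\ell$. Otherwise it is empty.

*The records suffice to simulate the histograms.* Sample from (1) with all undisclosed bumps set to zero. This only lowers the unnormalized probabilities, and only at bins where they were below $L^{-2}$ times the maximum. The total variation error is at most $(N+1)L^{-2}$ per sample. Since $MR\le K\le N$, the error for the whole procedure is $o(1)$.

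Fix the random numbers of the procedure and of the simulation. The weights and the final estimate are then functions of the records.

*Given the records, the hidden $b_j$ are independent and uniform on sets $\{0,\dots,v_j\}$.* This holds initially. The records of an iteration fix the disclosed values and the value of $G$ for each run. On each remaining $j$, a run imposes only $f_j(b_j)<G-2\ell$, or $f_j(b_j)=-\infty$ if $G=-\infty$. Since $f_j$ is nondecreasing, these conditions only lower $v_j$.

*A run discloses, on average, at most one $j$ with $b_j<v_j$.* We use the injection that proves the isolation lemma [15]. Given $b$ and such a $j$, increase $b_j$ by one. The new vector is still consistent with the earlier records, and

$$f_j(b_j+1)\ge G-2\ell+g>G .$$

Thus $j$ is the unique maximizer for the new vector, and the pair $(b,j)$ can be recovered from it. There are therefore no more such pairs than consistent vectors, which proves the claim.

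Call $j$ *large* if $b_j\ge d/2$. In any iteration, the expected number of hidden $j$ with $b_j=v_j\ge d/2$ is at most $2K/d=2M$. So an iteration discloses at most $3M$ large indices on average, and the whole procedure at most $0.03K$.

By Markov's inequality, fewer than $K/4$ large indices are disclosed, except with probability $0.12$. By Hoeffding's inequality, at least $K/4$ indices are large, except with probability $e^{-K/8}<0.01$. Hence, with probability at least $0.87$, some hidden $j$ ends with $v_j\ge50$. Given such records, the estimate is correct with probability at most $1/51$. The overall success probability is below $0.15+o(1)$. ∎

*Proof of Theorem 1.* Clearly $R\ge1$. We construct two families with $K=100MR$ and $d=100R$.

*Tents.* Take $S_0=0$, $z_j=(2j-1)dg$ and $\varphi_{j,i}(E)=(ig-|E-z_j|)_+$. If $dg\le\Delta$ and $2Kdg\le N$, this is a family in $\mathcal C(\Delta)$. By Lemma 3, a procedure that solves the class must therefore have

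$$R\ge c\min\{\Delta/\ell,\ (\nu/M)^{1/2}\}. \tag{10}$$

*Rounded bumps.* Put $\Phi_0=0$ and

$$\Phi_r(x)=\frac{(r^2-x^2)_+^2}{8Nr^2},\qquad\sigma=\frac{g}{\sqrt{\Delta+g}},\qquad r_i=\sqrt{8N}\,(\sqrt\Delta+i\sigma).$$

Take $z_j=(2j-1)\lceil r_d\rceil$ and

$$S_0(E)=-\frac{(E-N/2)^2}{2N},\qquad\varphi_{j,i}(E)=\big(\Phi_{r_i}(E-z_j)-\Delta\big)_+ . \tag{11}$$

The bumps fit into $[0,N]$ if $2K\lceil r_d\rceil\le N$. Also $\varphi_{j,0}=0$, because $\max\Phi_{r_0}=\Delta$.

For $|x|\le r$ we have $\sqrt{\Phi_r(x)}=(r-x^2/r)/\sqrt{8N}$. Passing from $r_i$ to $r_{i+1}$ thus raises $\sqrt\Phi$ by at least $\sigma$ on $|x|\le r_i$. Where in addition $\Phi_{r_i}\ge\Delta$, it raises $\Phi$ by at least

$$2\sigma\sqrt\Delta+\sigma^2=g(2\sqrt\vartheta+1-\vartheta)\ge g,\qquad\vartheta=\frac{\Delta}{\Delta+g}.$$

So (11) defines a family.

The function $\Phi_r$ is continuously differentiable and has $\Phi_r''\le1/N$. Hence $\tilde C=S_0+\sum_j\Phi_{r_{b_j}}(\cdot-z_j)$ is concave. Its slopes at $0$ and $N$ are $\pm1/2$. Now $S_b=\max(S_0,\tilde C-\Delta)$ has slopes bounded by $1/2$ and lies between $\tilde C-\Delta$ and $\tilde C$. It therefore belongs to $\mathcal C(\Delta)$.

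Since $\lceil r_d\rceil=O(\sqrt{Nh}\,(1+R/\delta))$, the bumps fit whenever $MR(\delta+R)\le c\sqrt{\nu\delta}$. By Lemma 3, a procedure that solves the class has

$$R(\delta+R)\ge c\rho_0^2,\qquad\rho_0=(\nu\delta)^{1/4}M^{-1/2}. \tag{12}$$

If $\rho_0\ge\delta$, then (12) gives $R\ge c(\delta+\rho_0)$. If $\rho_0<\delta$, then $\delta+\rho_0<2\delta$, and (10) together with $R\ge1$ gives the lower bound in (9). ∎

Equation (9) quantifies the caveat of Ref. [6] about first-order transitions. A bounded number of iterations is possible with $M\asymp\nu^{1/2}$ replicas when $\Delta=O(\ell)$. Once $\Delta/\ell$ is unbounded, it requires $M\ge c\nu$ in the worst case, whatever weights are used.

We next ask whether separated energies are needed. Call a run *barrier-free* if

$$P(E')\ge L^{-1}\min\{P(E),P(E'')\}\quad\text{for all }E<E'<E''. \tag{13}$$

Canonical runs on a concave entropy satisfy (13), and so do flat runs on an interval. A *barrier-free procedure* must, with probability at least $2/3$, be correct and make only such runs.

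The *visible interval* of a run is the smallest interval containing all bins with $P\ge L^{-2}\max P$. The probability outside it is at most $(N+1)L^{-2}$. For a barrier-free run,

$$\operatorname{osc}(S+w)\le3\ell\quad\text{on the visible interval}. \tag{14}$$

**Theorem 2.** Every barrier-free procedure for $\mathcal C(0)$ has $MR\ge c\,\nu^{1/2}/\ln N$.

*Proof.* We may assume that $\nu$ is large and $MR\le N$. Use (11) with $\Delta=0$, $d=1$ and $K=\lfloor N/(2\lceil r_1\rceil)\rfloor\ge c\nu^{1/2}$. Divide the bins into $K$ cells with left ends $z_j-\lceil r_1\rceil$, the last cell extending to $N$. Draw the bits $b_j$ uniformly.

Let the record of a run give the first and last cells that meet its visible interval, together with their bits. There are at most $4K^2$ possible records.

Consider a cell strictly between these two. Changing its bit changes the difference of $S+w$ between its center and its left end by $g>6\ell$. In a barrier-free run, (14) therefore determines that bit from $w$. The record thus determines $S$ on the visible interval. The procedure can be simulated from the records, with total error $o(1)$, up to its first run that violates (13).

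With the random numbers fixed, there are at most $(4K^2)^{MR}$ possible estimates. Each is correct for at most one $b$. Hence $(4K^2)^{MR}2^{-K}\ge2/3-o(1)$, which proves the bound. ∎

Thus, for general concave entropies, no scheme built from canonical runs or flat windows can improve the square-root law by more than logarithmic factors. The multiple-front algorithm beats every such scheme by a power of $N$ when, for example, $M=1$ and $L$ is polynomial. A barrier-free gain needs more regularity, as in Proposition 2.

**Theorem 3.** Fix $p\ge4$, and let $M=1$ and $N^4\le L\le N^p$. The least number of iterations of a barrier-free procedure for $\mathcal A$ satisfies $R\asymp\ln\ln N$. The constants depend only on $B$, $\gamma$ and $p$.

*Proof.* Proposition 2 gives the upper bound. For the lower bound assume $R\le N$, and take

$$S(E)=\sum_{i=1}^D\theta_i(E/N)^i,\qquad D=\lfloor(\ln N)/10\rfloor,$$

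with $\theta_i$ independent and uniform on $[-\sqrt N,\sqrt N]$. This polynomial in $z=E/N$ is $o(N)$ on the disc $|z|\le2$, so $S\in\mathcal A$.

For an interval $I$ of length $x\ge1$, put $\alpha=\ln(4eN/x)$ and $k(I)=\lfloor\ln N/(5\alpha)\rfloor$. Put $k(I)=0$ for a single bin. Then $k(I)\le\min(D,x)$, and $k([0,N])\ge c\ln N$. We need two facts.

*A wide interval is hard to flatten.* For fixed $w$ and $I$,

$$\Pr[\operatorname{osc}_I(S+w)\le3\ell]\le N^{-k(I)/4}. \tag{15}$$

To see this, take for each $i\le k(I)$ an $i$-th finite difference within $I$, with step $\lfloor x/i\rfloor$. For $S$ it involves only $\theta_i,\dots,\theta_D$. The coefficient of $\theta_i$ is

$$i!\,(\lfloor x/i\rfloor/N)^i\ge2^ie^{-\alpha i}.$$

On the event in (15), the difference of $S+w$ is at most $2^i\cdot3\ell$ in modulus. Given the higher coefficients, $\theta_i$ is therefore confined to an interval of length $6\ell e^{\alpha i}\le6\ell N^{1/5}$. This has probability at most $N^{-1/4}$. Exposing the coefficients from the highest down proves (15).

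*A narrow interval has a short description.* The values of $S$ on $I$ are specified to within $L^{-2}$ by $O(k(I)+1)$ numbers of $O(\ln N)$ bits.

To see this, expand in $z$ about the left end of $I$. By Cauchy's estimate, the Taylor coefficients are at most $N$ in modulus. If $1\le x<N/2$, the remainder after $j$ terms is at most $2N(x/N)^j\le2Ne^{-\alpha j/5}$. So $j=O(\ln N/\alpha)=O(k(I)+1)$ terms suffice. If $x\ge N/2$, keep all $D+1=O(k(I)+1)$ terms. A single bin needs one term. Round the retained coefficients to multiples of $L^{-3}$.

Let the record of a run be its visible interval $I$ together with this description. For a constant $A$, at most $N^{A(k+1)}$ records have $k(I)\le k$. The procedure can again be simulated from the records with total error $o(1)$. Fix the random numbers, and define

$$k_r=16+4A\sum_{i<r}(k_i+1),$$

so that $k_r\le A_1^r$ for a constant $A_1$.

Consider the event that $k(I_i)\le k_i$ for all runs $i<r$, while run $r$ is barrier-free and has $k(I_r)>k_r$. The earlier records determine the weight of run $r$. Summing (15) over those records and over the possible $I_r$, and using (14), bounds the probability of this event by

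$$N^{A\sum_{i<r}(k_i+1)}\,(N+1)^2\,N^{-k_r/4}=(N+1)^2N^{-4}.$$

Suppose that $k_{R+1}\le k([0,N])$. Apply (15) with $w=-\hat S$ and $I=[0,N]$. The same bound then holds for the event that $k(I_i)\le k_i$ in all $R$ runs and the estimate is correct.

The probability of being both barrier-free and correct would thus be $o(1)$. Hence $A_1^{R+1}\ge c\ln N$, and $R\ge c\ln\ln N$. ∎

Table I collects the main cases.

**Table I.** Replicas and iterations for runs of polynomial length. The earlier scalings are those discussed in Refs. [3,5].

| Entropy | Runs | Earlier scaling | This work |
|---|---|---|---|
| Concave | Arbitrary | $MR\sim N^{1/2}$ | $R\asymp1+(N/\ln N)^{1/4}M^{-1/2}$ |
| Bounded slope only | Arbitrary | $MR\sim N$ (fixed-size windows) | $R\asymp1+(N/\ln N)^{1/2}M^{-1/2}$ |
| Concave | Barrier-free | $MR\sim N^{1/2}$ | $MR\ge cN^{1/2}/(\ln N)^{3/2}$ |
| Analytic | Barrier-free, $M=1$ | $R\sim N^{1/2}$ | $R\asymp\ln\ln N$ |

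These results have limits. The multiple-front ensembles require a sampler that can move between separated energies, and local updates will in general not equilibrate them. The extrapolated algorithm creates no barriers in energy, but it assumes (8), which excludes singularities of the entropy within the range. Both algorithms use long runs and unoptimized constants, and we claim no reduction in total computer time. Methods that change the weight at every step [16], or that use transition counts, lie outside the model. No simulations were performed.

## 4. Conclusions

We have determined, up to constant factors, the trade-off between replicas and iterations for obtaining the multicanonical weight factor from equilibrium histograms. It is given by Eq. (9) for concave and nonconcave entropies alike, and the multiple-front algorithm attains it. For concave entropies, $R$ iterations reduce the number of replicas by a factor of order $R^2$, where the established methods gain a factor $R$. With barrier-free runs the old law remains optimal up to logarithms, unless the entropy has more regularity. For analytic entropies, one replica and of order $\ln\ln N$ flat runs of polynomial length suffice, and no barrier-free procedure with one replica and such run lengths does better.
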